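\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{palatino,fullpage}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\textbf{First-passage time asymptotics over irregular moving boundaries:\\ a two-series theorem for random walks and bridges}}
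\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A centred random walk with finite variance stays above a boundary $g_n=o(\sqrt n)$ up to time $n$ with probability $n^{-1/2}$ times a slowly varying function. We express this function in terms of the boundary, with no assumption on sign, monotonicity or regularity. Its logarithm is an explicit linear functional of the H\"older-$1/2$ envelope of $g$, minus a term comparable to an $H^{1/4}$ energy. It follows that the pure power law holds for all the boundaries $\theta g$, $0<\theta\le1$, if and only if two explicit series converge. For boundaries of one sign we obtain a necessary and sufficient integral test without monotonicity. The results carry over to random walk bridges and to cascading failure models.
\end{abstract}

\section{Introduction}
The time at which a centred random walk with finite variance first falls below a constant level has a tail of order $n^{-1/2}$. How far the level may move before this law changes is a classical question. For Brownian motion and monotone boundaries, Uchiyama~\cite{Uchiyama}, Novikov~\cite{Novikov} and G\"artner~\cite{Gartner} found the test $\int^\infty|g(t)|t^{-3/2}dt<\infty$. Versions for random walks followed in~\cite{GN,WD}.

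Denisov, Sakhanenko and Wachtel~\cite{DSW18} showed that for \emph{every} boundary $g_n=o(\sqrt n)$ the tail equals $n^{-1/2}$ times a slowly varying function $L_g$. Sloothaak, Wachtel and Zwart~\cite{SWZ} showed that the same function governs random walk bridges. In both papers $L_g$ is given as an expectation over the killed walk, so the problem of reading it off from the boundary remains. To our knowledge, the best available criteria pass through monotone sequences. The function $L_g$ is bounded away from zero and infinity if $\sum n^{-3/2}\max_{k\le n}|g_k|<\infty$, and this is sharp for monotone $g$~\cite{DSW19}. A necessary condition and a different sufficient condition, in terms of the two monotone envelopes of $g$, are given in~\cite{DSW18}. See~\cite{DW26} for a recent survey, and~\cite{DHSW,DSTW} for boundaries of exact order $\sqrt n$. Criteria of this kind cannot detect cancellation between the positive and negative parts of a boundary, nor the effect of its roughness.

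In this paper we treat all boundaries $g_n=o(\sqrt n)$ and all centred walks with finite variance. We find that the walk sees the boundary through its least majorant with modulus of continuity $K\sqrt{t}$. This envelope contributes a signed linear term to $\log L_g$, and its roughness always contributes a negative term, which we determine up to constant factors. This leads to a characterization of the boundaries for which the power law is robust. It also answers the question, raised in~\cite{SBZ,SWZ}, of which perturbations of a critical cascading failure model preserve the power law for the number of failures.

Several ideas come from elsewhere. The envelope is a parabolic counterpart of the Lipschitz majorant in Burdzy's work on angular derivatives~\cite{Burdzy}. We flatten the boundary with the Dahlberg--Kenig--Ne\v{c}as--Stein map, in the parabolic form used in~\cite{HL}. Truncated variances appear as in Feller~\cite{Feller}, and evaluating a Brownian harmonic function along the walk is part of the universality approach surveyed in~\cite{DW26}. The Brownian problem is related to the parabolic Hopf lemma, which is known under Dini-type conditions; see~\cite{AT} and the references there.

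Section~\ref{sec:prelim} contains the assumptions and the known results that we need, and Section~\ref{sec:main} the main results. Section~\ref{sec:BM} deals with Brownian motion above a H\"older boundary. In Section~\ref{sec:RW} we pass to random walks and general boundaries. Three lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Let $X,X_1,X_2,\dots$ be independent and identically distributed, and let $S_n=X_1+\dots+X_n$. For a real sequence $g$ put
\[
\tau_g:=\min\{n\ge1:S_n\le g_n\},\qquad L_g(n):=\sqrt{\pi n/2}\;\Prob(\tau_g>n),\qquad \sigma_k^2:=\Exp\min(X^2,k).
\]
For $K>0$, the \emph{envelope} of $g$ is
\[
G_K(t):=\max_{j\ge1}\big(g_j-K\sqrt{|t-j|}\,\big),\quad t\ge0,\qquad \hat g_n:=G_K(n).
\]
Thus $\hat g$ is the least sequence above $g$ with $|\hat g_k-\hat g_j|\le K\sqrt{|k-j|}$. Our results are stated in terms of
\begin{equation}\label{eq:IJ}
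I_n:=\frac1{\sqrt{2\pi}}\sum_{k=1}^n\frac{\hat g_k}{\sigma_kk^{3/2}},\qquad
J_n:=\sum_{1\le j<k\le n}\frac{(\hat g_k-\hat g_j)^2}{k^{3/2}(k-j)^{3/2}}.
\end{equation}
Unless stated otherwise, $c$ and $C$ denote absolute positive constants, and $a\asymp b$ means $cb\le a\le Cb$. Subscripts indicate further dependence. Terms $O(1)$ and $o(1)$ may depend on the walk, the boundary and $K$.

\subsection{Assumptions and properties}
The following two assumptions are in force throughout.
\begin{assumption}
$\Exp X=0$ and $\Exp X^2=1$.
\end{assumption}
\begin{assumption}\label{ass:g}
$g_n=o(\sqrt n)$, and $\Prob(\tau_g>n)>0$ for all $n$.
\end{assumption}
The positivity condition means that $g_n<n\operatorname{ess\,sup}X$ for all $n$. Hence $\theta g$ also satisfies Assumption~\ref{ass:g} when $0<\theta\le1$. By Theorems~1 and~2 of~\cite{DSW18}, $L_g$ is slowly varying and
\begin{equation}\label{eq:rayleigh}
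\Prob(S_n>x\sqrt n\mid\tau_g>n)\to e^{-x^2/2},\qquad x\ge0.
\end{equation}
Since $\Exp S^2_{\tau_g\wedge n}=\sum_{k<n}\Prob(\tau_g>k)$, Karamata's theorem gives
\begin{equation}\label{eq:second}
\Exp[S_n^2\mid\tau_g>n]=O(n).
\end{equation}
Let $W$ be a standard Brownian motion. We also use the following result of~\cite{Uchiyama}; see \cite[Section~1]{DSTW}. There is a positive, continuous, increasing function $p$ with $p(0)=1$ such that, for each real $a$,
\begin{equation}\label{eq:uch}
\Prob\big(1+W(s)>a\sqrt s\text{ for all }s\le T\big)\sim C_aT^{-p(a)/2},\qquad T\to\infty.
\end{equation}

\section{Main results}\label{sec:main}
The first theorem describes the slowly varying function for every boundary.

\begin{theorem}\label{thm:sum}
There is an absolute constant $K_0$ with the following property. For each $K\ge K_0$ there are positive constants $c_K,C_K$, depending on $K$ only, such that
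\begin{equation}\label{eq:sumrule}
-I_n-C_KJ_n-O(1)\;\le\;\log L_g(n)\;\le\;-I_n-c_KJ_n+O(1).
\end{equation}
If $J_\infty<\infty$, then for some $C_g\in(0,\infty)$, which also depends on the walk and on $K$,
\[
\Prob(\tau_g>n)\sim C_g\,n^{-1/2}e^{-I_n}.
\]
\end{theorem}

We say that \emph{the power law holds for $g$} if $L_g(n)$ converges to a limit in $(0,\infty)$.

\begin{theorem}\label{thm:two}
Fix any $K>0$. The power law holds for $\theta g$ for every $\theta\in(0,1]$ if and only if both series
\begin{equation}\label{eq:two}
\sum_{n\ge1}\frac{\hat g_n}{n^{3/2}}\qquad\text{and}\qquad\sum_{1\le j<k}\frac{(\hat g_k-\hat g_j)^2}{k^{3/2}(k-j)^{3/2}}
\end{equation}
converge, the first one possibly only conditionally. For the necessity it is enough that the power law holds for $\theta=1$ and for one $\theta\in(0,\theta_0]$, where $\theta_0>0$ is an absolute constant.
\end{theorem}

The criterion does not involve the law of $X$. If one sign dominates, no multiples of $g$ are needed.

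\begin{theorem}\label{thm:one}
Let $K\ge K_0$, and suppose that at least one of $\sum\hat g_n^+n^{-3/2}$ and $\sum\hat g_n^-n^{-3/2}$ is finite. This is the case if $g$ is bounded from above or from below. Then the power law holds for $g$ if and only if
\[
\sum_{n\ge1}|\hat g_n|\,n^{-3/2}<\infty.
\]
Otherwise $L_g(n)\to0$ when the positive part diverges, and $L_g(n)\to\infty$ when the negative part diverges.
\end{theorem}

If we write $G_K(t)=\sqrt t\,h(\log t)$, the series in~\eqref{eq:two} correspond to $\int^\infty h$ and to the squared norm of $h$ in the Sobolev space $H^{1/4}$. When $J_\infty=\infty$, Theorem~\ref{thm:sum} gives the second term only up to constant factors.

\begin{remark}\normalfont
The multiples of $g$ in Theorem~\ref{thm:two} exclude an exact cancellation between the two terms in~\eqref{eq:sumrule}, which can be arranged. For large $i$, let $g_n=\pm\sqrt{n/\log n}$ on $(2^i,2^{i+1}]$, with the plus sign exactly when $L_g(2^i)>1$. On a run of equal signs, the linear term in the local estimate~\eqref{eq:local} below dominates the energy, up to $o(1)$. So every run ends and $L_g(n)\to1$, although $J_\infty=\infty$.
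\end{remark}

\begin{example}\normalfont
Let $g_n=0$ except for spikes $g_{2^i}=a_i2^{i/2}$, where $0\le a_i\to0$. The envelope replaces each spike by a cusp of width of order $a_i^22^i$. By Theorem~\ref{thm:one}, the power law holds if and only if $\sum a_i^3<\infty$. The criterion of~\cite{DSW19} requires $\sum a_i<\infty$.
\end{example}

\begin{example}\normalfont
Let $b>0$ and $g_n=\sqrt n\,\cos((\log n)^b)/\log n$ for large $n$. Here $\sum|g_n|n^{-3/2}=\infty$, while $\sum g_nn^{-3/2}$ converges for every $b$. A phase transition occurs at $b=3$. If $b\le3$ and $K$ is large, then $\hat g_n=g_n$ eventually, and $J_\infty$ is finite exactly when $\int^\infty s^{-2}(1+s^{b-1})^{1/2}ds$ is. If $b>3$, then $\hat g_n\ge\sqrt n/(2\log n)$ eventually. So the power law holds for $b<3$, and $L_g(n)\to0$ for $b\ge3$.
\end{example}

\begin{example}\normalfont
For $g_n=a\sqrt n/\log n$ with $a\ne0$ we have $J_\infty<\infty$. By Theorem~\ref{thm:sum}, $L_g(n)$ is asymptotic to a positive multiple of $(\log n)^{-a/\sqrt{2\pi}}$ if and only if $\sum(1-\sigma_k^2)/(k\log k)<\infty$, that is, if and only if $\Exp X^2\log\log(e+|X|)<\infty$. Hence $\sigma_k$ cannot be dropped from~\eqref{eq:IJ}.
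\end{example}

\begin{example}\normalfont
Suppose that $X$ has a density and that some $S_{n_0}$ has a bounded density. Let $k\to\infty$ with $\lim k/n<1$. Theorem~1 of~\cite{SWZ} states that
\begin{equation}\label{eq:bridge}
\Prob(\tau_g>k\mid S_n=0)\sim\sqrt{2/\pi}\;L_g(k)\sqrt{(n-k)/(nk)}.
\end{equation}
Theorems~\ref{thm:sum}--\ref{thm:one} therefore apply to bridges. In the cascading failure model of~\cite{SBZ}, the probability that at least $k$ of $n$ components fail is $\Prob(U_{(i)}\le(i-g_i)/n,\ i\le k)$. Here the $U_{(i)}$ are uniform order statistics, and $g$ is the perturbation of the critical load. By \cite[Section~3]{SWZ}, this probability is asymptotic to~\eqref{eq:bridge} with $1-X$ standard exponential. Thus the power law for the cascade size persists under all the perturbations $\theta g$, $0<\theta\le1$, exactly when the series~\eqref{eq:two} converge.
\end{example}

\section{Brownian motion above a H\"older boundary}\label{sec:BM}
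From now on we compare two times $m\le n$, and \emph{$o(1)$ denotes a term that tends to zero as $m\to\infty$, uniformly in $n\ge m$}. Put $B(t)=\int_0^t\sigma^2_{\lceil s\rceil}ds$. We take $m$ so large that $B'(t)$ and $B(t)/t$ lie in $[1/2,1]$ at all the times considered.

\subsection{Envelopes and energy}
Let $\cH(K)$ be the set of functions $f$ on $[0,\infty)$ with $f(t)=o(\sqrt t)$ and $|f(t)-f(s)|\le K\sqrt{|t-s|}$. For such $f$ define $f^{\kappa}(t)=\sup_s(f(s)-\kappa\sqrt{|t-s|})$ and
\[
\cI_{m,n}(f)=\frac1{\sqrt{2\pi}}\int_m^n\frac{f(t)B'(t)}{B(t)^{3/2}}dt,\qquad
\cJ_{m,n}(f)=\int_m^n\left(\frac{f(t)^2}{t^2}+\frac1{t^{3/2}}\int_{t/2}^{2t}\frac{(f(t)-f(s))^2}{|t-s|^{3/2}}ds\right)dt.
\]
We usually omit the indices $m,n$. Note that $\cJ^{1/2}$ is a seminorm.

\begin{lemma}\label{lem:env}
Let $0<\kappa\le K$ and $f\in\cH(K)$.
\begin{itemize}
\item[(i)] Changing $m$ and $n$ by bounded factors changes $\cI(f)$ and $\cJ(f)$ by $o(1)$. If $f\ge0$, then $\cJ(f)\le CK\cI(f)+o(1)$.
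\item[(ii)] $f^\kappa\in\cH(\kappa)$ and $\cI(f^\kappa-f)\le CK^5\kappa^{-6}\cJ(f)+o(1)$.
\item[(iii)] Let $I_n,J_n$ be defined by~\eqref{eq:IJ} with $f(k)$ in place of $\hat g_k$. Then $\cI_{1,n}(f)-I_n$ has a finite limit, and $cJ_n-O(1)\le\cJ_{1,n}(f)\le CJ_n+O(1)$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}. We have $G_K\in\cH(K)$ and $G_\kappa=(G_K)^\kappa$ for $\kappa\le K$. If $j$ attains the maximum that defines $G_\kappa(t)$, then
\begin{equation}\label{eq:maximizer}
G_\kappa(j)=g_j,\qquad \frac{G_\kappa(t)-G_K(t)}{K}\le\sqrt{|t-j|}\le\frac{2}{\kappa}\big(G_{\kappa/2}(t)-G_\kappa(t)\big).
\end{equation}
Apply Lemma~\ref{lem:env}(ii) to $G_K$, and also to $G_\kappa$ together with~\eqref{eq:maximizer}. Then apply Lemma~\ref{lem:env}(i) to $G_\kappa-G_K\ge0$. This gives
\begin{equation}\label{eq:kappa}
\cI(G_\kappa-G_K)+\cJ(G_\kappa)+\cJ(G_K)\le C_{\kappa,K}\min\{\cJ(G_\kappa),\cJ(G_K)\}+o(1).
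\end{equation}

\subsection{Second-order expansion of the survival probability}
Let $Y(t)=W(B(t))$, and let $\mathcal R$ have the Rayleigh density $xe^{-x^2/2}$, $x>0$. For continuous $f$ put
\[
u_f^n(t,x)=\Prob\big(Y>f\text{ on }[t,n]\mid Y(t)=x\big),\qquad
\Lambda_{m,n}(f)=\log\left(\sqrt{B(n)/B(m)}\;\Exp u_f^n\big(m,\sqrt{B(m)}\,\mathcal R\big)\right).
\]
The reflection principle shows that $\Lambda_{m,n}(0)=0$.

\begin{proposition}\label{prop:BM}
There is an absolute $\ve_0>0$ such that, with $\Lambda=\Lambda_{m,n}$,
\begin{align}
-\cI(f)-C\cJ(f)-o(1)\le\Lambda(f)&\le-\cI(f)-c\cJ(f)+o(1),&& f\in\cH(\ve_0),\label{eq:BM1}\\
\Lambda(f)&\le-\cI(f)-(c/K)\cJ(f)+o(1),&& f\in\cH(K),\ K\ge\ve_0.\label{eq:BM2}
\end{align}
\end{proposition}

\begin{proof}
The Rayleigh and Gaussian laws are log-concave, and the condition $Y>\theta f$ is convex in $(Y,\theta)$. By Pr\'ekopa's theorem~\cite{Prekopa}, applied on finite time grids, $\theta\mapsto\Lambda(\theta f)$ is concave. Hence $\Lambda(f)\le\Lambda(\theta f)/\theta$ for $0<\theta\le1$, and~\eqref{eq:BM2} follows from~\eqref{eq:BM1} with $\theta=\ve_0/K$. We prove~\eqref{eq:BM1} in five steps.

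\emph{Step 1: logarithmic time.} In the time $s=\log B(t)$, the process $Y(t)/\sqrt{B(t)}$ has generator $\cL=\frac12(\partial_x^2-x\partial_x)$, and the boundary becomes $h(s)=f(t)/\sqrt{B(t)}$. Let $s_0,s_1$ correspond to $m,n$. Multiply $h$ by a cutoff with bounded derivative that equals one on $[s_0,s_1]$ and vanishes outside $[s_0-1,s_1+1]$. Then $\|h\|_\infty=o(1)$, and $h$ is H\"older-$1/2$ with constant $\kappa=C\ve_0$. With $\cF$ the Fourier transform, put
\[
\|h\|_*^2:=\int(1+\omega^2)^{1/4}|\cF h(\omega)|^2d\omega\asymp\int h^2+\iint_{|s-s'|\le1}\frac{(h(s)-h(s'))^2}{|s-s'|^{3/2}}.
\]
For $|s-s'|\le1$ we have $h(s)-h(s')=(f(t)-f(t'))/\sqrt{B(t)}+O(|h(s')||s-s'|)$. A change of variables and Lemma~\ref{lem:env}(i) give
\[
c\cJ(f)-o(1)\le\|h\|_*^2\le C\cJ(f)+o(1),\qquad (2\pi)^{-1/2}\textstyle\int h=\cI(f)+o(1).
\]
It is therefore enough to show, for small $\kappa$ and with absolute implied constants, that
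\begin{equation}\label{eq:expansion}
\Lambda=-\frac1{\sqrt{2\pi}}\int h-Q(h)+O\big(\kappa\|h\|_*^2+\|h\|_\infty^{1/2}\big),
\end{equation}
where $Q$ is a quadratic form with $Q(h)\asymp\|h\|_*^2$. The minimum of $Y-f$ has no atom, so $\Lambda$ is continuous under uniform convergence of the boundary. By mollification we may assume that $h$ is smooth and supported in $[s_0-2,s_1+2]$.

\emph{Step 2: flattening the boundary.} Let $\phi$ be a smooth probability density supported in $[-1,1]$. Let $\chi$ be smooth, equal to one near $0$ and to zero on $[1,\infty)$. For $x\ge0$ put
\[
F(s,x)=\chi(x)\int\phi(z)h(s-x^2z)\,dz,\qquad\beta=|F|+|F_x|+x|F_s|+x|F_{xx}|,\qquad e(s)^2=\int_0^1\beta^2dx.
\]
The derivatives of the convolution kernel have integral zero, so $\beta\le C\min(\kappa,\|h\|_\infty/x)$. The Fourier transforms in $s$ of $F,F_x,xF_s,xF_{xx}$ are bounded by $C(1+x|\omega|(1+x^2|\omega|)^{-2})|\cF h|$. Hence
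\begin{equation}\label{eq:e}
e(s)\le C\sqrt{\kappa\|h\|_\infty}\le C\kappa,\qquad\int e(s)^2ds\le C\|h\|_*^2.
\end{equation}
Let $\mu(x)=e^{-x^2/2}$. The density of the killed process is $\mu(y)\tilde U(s,y)$, where $\tilde U_s=\cL\tilde U$ for $y>h(s)$, $\tilde U$ vanishes at the boundary, and $\tilde U(s_0,y)=y^+$. Put $U(s,x)=\tilde U(s,x+F(s,x))$ and $\nu=1+F_x\in[1/2,2]$. Then $U(s,0)=0$ and $U_s=\cL U+\cP U$ on $x>0$, where
\[
\cP U=b_2U_{xx}+b_1U_x,\qquad b_2=\frac{\nu^{-2}-1}2,\qquad b_1=\frac x2-\frac{x+F}{2\nu}+\frac{F_s}{\nu}-\frac{F_{xx}}{2\nu^3}.
\]
Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2((0,\infty),\mu)$. For $\Psi$ with $\Psi(0)=0$ put $\|\Psi\|_1=\|\Psi_x\|$. Since $|b_2|+x|\partial_xb_2|+x|b_1|\le C\beta$, integration by parts gives
\begin{equation}\label{eq:form}
|\langle\cP U,\Psi\rangle|\le C\int_0^1\beta\,|U_x|\,(|\Psi_x|+|\Psi|/x)\,dx.
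\end{equation}
Expand the coefficients to write $\cP=\cP_1+\cP_2+\cP_3$, with $\cP_1$ linear and $\cP_2$ quadratic in $h$. Then~\eqref{eq:form} holds for $\cP_i$ with $\beta^i$ in place of $\beta$.

Let $\varphi_k$ be the normalized Hermite polynomial of degree $2k+1$. These polynomials form an orthonormal basis, and $\varphi_0$ is a positive multiple of $x$. The operator $\cA=-\cL-\frac12$ satisfies $\cA\varphi_k=k\varphi_k$. For $w\perp\varphi_0$ we thus have $\|w\|^2\le\|w\|_1^2\le3\langle\cA w,w\rangle$. By~\eqref{eq:form} and Hardy's inequality,
\begin{equation}\label{eq:form2}
|\langle\cP U,\Psi\rangle|\le C\kappa\|U\|_1\|\Psi\|_1,\qquad|\langle\cP\varphi_0,\Psi\rangle|+|\langle\cP\Psi,\varphi_0\rangle|\le Ce\|\Psi\|_1.
\end{equation}
For $\cP_i$ these bounds hold with an extra factor $\kappa^{i-1}$, and $|\langle\cP_3\varphi_0,\varphi_0\rangle|\le C\kappa e^2$.

\emph{Step 3: an energy estimate.} Write $U=e^{-(s-s_0)/2}a(s)(\varphi_0+w(s))$ with $w\perp\varphi_0$. Here $a>0$ because $U>0$. With $\Pi$ the projection onto $\varphi_0^\perp$,
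\[
\lambda:=a'/a=\langle\cP(\varphi_0+w),\varphi_0\rangle,\qquad w_s=-\cA w+\Pi\cP(\varphi_0+w)-\lambda w.
\]
By~\eqref{eq:form2}, $|\lambda|\le Ce(1+\|w\|_1)$. As long as $\|w\|\le1$, this gives $|\lambda|\|w\|\le C\kappa\|w\|_1$. Testing the equation against $w$, we obtain for small $\kappa$
\[
\frac d{ds}\|w\|^2\le-\tfrac23\|w\|_1^2+Ce\|w\|_1+C\kappa\|w\|_1^2\le-\tfrac14\|w\|_1^2+Ce^2.
\]
Since $|U(s_0,x)-x|\le|F(s_0,x)|$, we have $\|w(s_0)\|\le C\|h\|_\infty$. It follows that $\|w\|\le1$ throughout, and that
\begin{equation}\label{eq:w}
\sup_s\|w\|^2\le C\|h\|_\infty,\qquad\int_{s_0}^{s_1}\|w\|_1^2\le C\int e^2+C\|h\|_\infty.
\end{equation}
The survival probability is $\langle U(s_1),\nu\mu(x+F)/\mu(x)\rangle$, and the second factor differs from $1$ by at most $Ce(s_1)$ in norm. Also $a(s_0)\langle\varphi_0,1\rangle=1+O(\|h\|_\infty)$. Therefore
\begin{equation}\label{eq:lambda}
\Lambda=\int_{s_0}^{s_1}\lambda\,ds+O(\|h\|_\infty^{1/2}).
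\end{equation}

\emph{Step 4: the second-order term.} Let $\bar w$ solve $\bar w_s=-\cA\bar w+\Pi\cP_1\varphi_0$ on $\mathbb R$, with $\bar w=0$ near $-\infty$. It is linear in $h$ and obeys the same energy inequality. The difference $z=w-\bar w$ satisfies
\[
z_s=-\cA z+\Pi(\cP-\cP_1)\varphi_0+\Pi\cP w-\lambda w.
\]
Tested against $z$, the last three terms are at most $C\kappa(e+\|w\|_1)\|z\|_1$. By~\eqref{eq:w},
\[
\int_{s_0}^{s_1}\|z\|_1^2\le C\kappa^2\int e^2+C\|h\|_\infty.
\]
Next,
\[
\big|\lambda-\langle(\cP_1+\cP_2)\varphi_0,\varphi_0\rangle-\langle\cP_1\bar w,\varphi_0\rangle\big|\le C\kappa e^2+C\kappa e\|w\|_1+Ce\|z\|_1.
\]
The integral of the right side over $[s_0,s_1]$ is $O(\kappa\int e^2+\|h\|_\infty/\kappa)$. Here $\kappa$ is a fixed absolute constant and $\|h\|_\infty=o(1)$, so the last term is $O(\|h\|_\infty^{1/2})$. Define
\[
\ell(h)=\int_{\mathbb R}\langle\cP_1\varphi_0,\varphi_0\rangle\,ds,\qquad
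Q(h)=-\int_{\mathbb R}\big(\langle\cP_2\varphi_0,\varphi_0\rangle+\langle\cP_1\bar w,\varphi_0\rangle\big)ds.
\]
The integrands vanish outside $[s_0-3,s_1+3]$, and the parts outside $[s_0,s_1]$ contribute $O(\|h\|_\infty^{1/2})$. By~\eqref{eq:e} and~\eqref{eq:lambda}, we obtain~\eqref{eq:expansion} with $\ell(h)$ as the linear term.

\emph{Step 5: identification of $\ell$ and $Q$.} Fix a smooth $h$ with compact support, take $s_0$ well to the left of the support, and let $s_1\to\infty$. Then $w(s_0)=\bar w(s_0)=0$ and $w(s_1)\to0$, so the errors involving $\|h\|_\infty$ are absent. For the boundary $\theta h$, Steps 3 and 4 give
\[
\lim_{s_1\to\infty}\Lambda=\theta\ell(h)-\theta^2Q(h)+O_h(\theta^3),\qquad\theta\to0.
\]
We compute the same limit with the plain shift $F(s,x)=\theta h(s)$. Now $\cP=\cP_1=\theta q(s)\partial_x$ with $q=h'-h/2$. The bounds~\eqref{eq:form2} hold with $e=\theta|q|$ and $\kappa=\sup e$, so Steps 3 and 4 apply again. Comparing coefficients of $\theta$ and using Lemma~\ref{lem:hermite} in Appendix~\ref{app:hermite},
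\[
\ell(h)=\langle\varphi_0',\varphi_0\rangle\int q=-\frac1{\sqrt{2\pi}}\int h.
\]
For $\theta=1$, the coordinates of $\bar w$ solve $\bar w_k'=-k\bar w_k+\langle\varphi_0',\varphi_k\rangle q$. By Plancherel's theorem,
\[
Q(h)=-\sum_{k\ge1}\langle\varphi_k',\varphi_0\rangle\int q\bar w_k=\frac1{2\pi}\int\Big(\omega^2+\frac14\Big)\sum_{k\ge1}\frac{k\,d_k}{k^2+\omega^2}\,|\cF h(\omega)|^2d\omega,
\]
where $d_k=-\langle\varphi_0',\varphi_k\rangle\langle\varphi_k',\varphi_0\rangle$. By Lemma~\ref{lem:hermite}, $d_k\asymp k^{-3/2}$. The sum over $k$ is thus of order $(1+|\omega|)^{-3/2}$, and $Q(h)\asymp\|h\|_*^2$.
\end{proof}

\section{Random walk above a general boundary}\label{sec:RW}
We now evaluate Brownian survival functions along the walk. For the lower bound we may simply raise the boundary. The upper bound is harder, since the walk can pass below the envelope through gaps in $g$. Passing below $G_K$ by a noticeable amount is very unlikely when $K$ is large. We pay for this event with a small power of a second survival function, which loses a fixed fraction of its mean whenever the walk approaches the boundary.

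\subsection{The comparison functions}
Fix an absolute $\ve\le\min(1/16,\ve_0/2)$ with $p(3\ve)\le3/2$, and let $K\ge1$. In this section $u_f=u_f^{4n}$ and $\Lambda=\Lambda_{m,4n}$. We work in two settings.

\medskip\noindent\textbf{(L)} $H$ is any function in $\cH(\ve)$ with $H(j)\ge g_j$ for all $j$, and $v=u_H$.

\medskip\noindent\textbf{(U)} $H=G_\ve$ and $\delta=K^{-7}$. With an absolute constant $A\ge2$ chosen in Lemma~\ref{lem:near}, put
\begin{gather*}
b=\frac{2A}{\ve}(G_{\ve/2}-H),\qquad\rho(t)=b^{\ve/2}(t)+\frac\ve2(1+t)^{1/4},\\
f_1=G_K-\delta\rho,\qquad f_2=H-\rho,\qquad v=u_{f_1}^{1-\delta}u_{f_2}^{\delta}.
\end{gather*}
Here $b^{\ve/2}$ is the envelope of $b$ from Section~\ref{sec:BM}. Thus $\rho\in\cH(\ve)$ and $\rho(t)\to\infty$. Since $0\le b\in\cH(3A)$, Lemma~\ref{lem:env} gives $\cI(\rho)\le C\cI(b)+o(1)$, and then
\begin{equation}\label{eq:rho}
\cI(\rho)+\cJ(\rho)\le CK^5\cJ(G_K)+o(1).
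\end{equation}
Call $j$ a \emph{contact time} if $H(j)=g_j$. By~\eqref{eq:maximizer}, every $t$ lies within distance $\rho(t)^2/A^2$ of a contact time, and $H-G_K\le K\rho$. If $R\ge\rho(k)$, then $\rho(k+2R^2)\le2R$. Consequently,
\begin{equation}\label{eq:contact}
[k+R^2,k+3R^2]\text{ contains a contact time whenever }R\ge\rho(k).
\end{equation}

\begin{proposition}\label{prop:transfer}
In setting (L), $\log(L_g(n)/L_g(m))\ge\Lambda(H)-o(1)$. In setting (U), if $K$ exceeds an absolute constant,
\[
\log(L_g(n)/L_g(m))\le(1-\delta)\Lambda(f_1)+\delta\Lambda(f_2)+o(1).
\]
\end{proposition}

The proof rests on the following Harnack-type bounds, proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:harnack}
Let $f$ be continuous with $f\le\bar f\in\cH(2\ve)$. Let $m\le t\le4n$ and $0<r\le x-\bar f(t)$.
\begin{itemize}
\item[(i)] $u_f(t,y)\le(1+(y-x)^+/r)^{3/2}u_f(t,x)$ for all $y$.
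\item[(ii)] $u_f(t',y)\le C(1+|y-x|/r)^{3/2}u_f(t,x)$ for all $y$ and $t\le t'\le\min(t+4r^2,4n)$.
\item[(iii)] If $t\le2n$ and $r\le\sqrt t$, then $|\partial_y^iu_f(t,y)|\le Cr^{-i}u_f(t,y)$ for $|y-x|\le r/4$ and $i\le3$.
\end{itemize}
\end{lemma}

In both settings these bounds hold for $v$ with $\bar f=H$. For $m\le k\le n$ put
\[
v_k=v(k,\sqrt k),\qquad M_k=\Exp[v(k,S_k);\tau_g>k].
\]
The function $x\mapsto v(k,x\sqrt k)/v_k$ is non-decreasing, equals one at $x=1$, and is at most $C(1+x^+)^{3/2}$. Convergence in~\eqref{eq:rayleigh} is uniform in $x$, and~\eqref{eq:second} controls the tails. So, uniformly in $k\in[m,n]$,
\begin{equation}\label{eq:M}
M_k=(1+o(1))\,\Prob(\tau_g>k)\,\Exp v\big(k,\sqrt{B(k)}\,\mathcal R\big)\asymp v_k\Prob(\tau_g>k).
\end{equation}
By Lemma~\ref{lem:harnack}(ii), $v_k\le Cv_l$ and $M_k\le CM_l$ for $l\le k\le2l$.

All the boundaries are $o(\sqrt t)$, so $v(n,x\sqrt n)\to\Prob(x+W>0\text{ on }[0,3])$. The Rayleigh average of this limit is $1/2$. Hence $M_n=(\frac12+o(1))\Prob(\tau_g>n)$. Using~\eqref{eq:M} at $k=m$, and H\"older's inequality in setting (U), we see that Proposition~\ref{prop:transfer} follows from
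\begin{equation}\label{eq:goal}
M_n\ge(1-o(1))M_m\ \text{ in (L)},\qquad M_n\le(1+o(1))M_m\ \text{ in (U)}.
\end{equation}

\subsection{Steps away from the boundary}
In this subsection constants may depend on $K$ and on the law of $X$. For $x>H(k)$ put $r=\max(1,\min(x-H(k),\sqrt k))$ and
\[
\gamma_k(r)=\Exp\Big[X^2\min\Big(\frac{|X|}r,\,1,\,\frac{k^{1/4}}{|X|^{1/2}}\Big)\Big],\qquad\err(k,x)=v(k,x)\frac{\gamma_k(r)}{r^2}.
\]
Note that $\gamma_k(r)\ge c/r$. We also write $\bar v(k,x)=v(k,\max(x,H(k)))$.

\begin{lemma}\label{lem:step}
Let $m\le k<n$. In (L), if $x>H(k)$, then $\Exp v(k+1,x+X)\ge v(k,x)-C\,\err(k,x)$. In (U), if $x>H(k)+\rho(k)$, then $\Exp\bar v(k+1,x+X)\le v(k,x)+C\,\err(k,x)$.
\end{lemma}

\begin{proof}
If $x-H(k)<1$ we are in (L), and the claim is trivial since $\err(k,x)\ge cv(k,x)$. Otherwise put $\psi(z)=v(k+1,x+z)/v(k,x)$. By Lemma~\ref{lem:harnack}, $\psi(z)\le C(1+|z|/r)^{3/2}$ for all $z$, and $|\psi^{(i)}(z)|\le Cr^{-i}$ for $|z|\le r/8$ and $i\le3$. Treating $|z|\le r/8$, $r/8<|z|\le\sqrt k$ and $|z|>\sqrt k$ separately,
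\[
\Big|\psi(z)-\psi(0)-\psi'(0)z-\tfrac12\psi''(0)\min(z^2,k+1)\Big|\le C\frac{z^2}{r^2}\min\Big(\frac{|z|}r,\,1,\,\frac{k^{1/4}}{|z|^{1/2}}\Big).
\]
The increment $\xi=Y(k+1)-Y(k)$ has variance $\sigma_{k+1}^2$, so $\Exp\psi(\xi)=\psi(0)+\frac12\psi''(0)\sigma_{k+1}^2+O(r^{-3})$. Therefore
\[
|\Exp\psi(X)-\Exp\psi(\xi)|\le C\gamma_k(r)/r^2.
\]
In (L), the Markov property gives $\Exp\psi(\xi)\ge1$.

In (U), let $D$ be the event that $Y$, started from $x$ at time $k$, stays above $H$ on $[k,k+1]$. Since $f_1,f_2\le H$, the Markov property and H\"older's inequality give $\Exp[\psi(\xi);D]\le1$. By the Cauchy--Schwarz inequality, the complement of $D$ contributes at most $Ce^{-cr^2}$. Finally, replacing $v$ by $\bar v$ matters only if $X<-r/2$. This costs at most $Cv(k,x)\Prob(X<-r/2)\le C\,\err(k,x)$.
\end{proof}

These errors are summable under finite variance alone. Put $\alpha=p(-3K)/2\in(0,1/2)$ and
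\[
\Delta_l=\Exp\Big[X^2\min\Big(\Big(\frac{|X|}{\sqrt l}\Big)^{\alpha},\Big(\frac{\sqrt l}{|X|}\Big)^{1/2}\Big)\Big].
\]
The sum of the minimum over $l=2^im$, $i\ge0$, is bounded and tends to zero as $m\to\infty$. By dominated convergence,
\begin{equation}\label{eq:Delta}
\sum_{i\ge0}\Delta_{2^im}=o(1).
\end{equation}

\begin{lemma}\label{lem:sum}
Let $m\le l\le n$. For $k\ge l$, let $D_k=\{\tau_g>l,\ S_j>H(j)\text{ for }l\le j\le k\}$ in (L), and $D_k=\{\tau_g>k,\ S_k>H(k)+\rho(k)\}$ in (U). Then
\[
\sum_{l\le k<\min(2l,n)}\Exp[\err(k,S_k);D_k]\le C\Delta_lM_l.
\]
\end{lemma}

\begin{proof}
Let $1\le r\le2\sqrt k$, with $r\ge\rho(k)$ in (U). We first show that
\begin{equation}\label{eq:decay}
v(k,H(k)+r)\le C(r/\sqrt k)^{\alpha}v_k.
\end{equation}
Let $f$ be $H$, $f_1$ or $f_2$. Then $f\in\cH(2K)$, and the starting point is at most $(K+2)r$ above $f(k)$. By~\eqref{eq:uch}, $Y$ stays above $f$ on $[k,2k]$ with probability at most $C(r/\sqrt k)^{2\alpha}$. By Lemma~\ref{lem:harnack}(ii), $\Exp u_f(2k,Y(2k))^2\le Cu_f(k,\sqrt k)^2$. The Markov property and the Cauchy--Schwarz inequality give~\eqref{eq:decay}.

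Next, let $N_r$ count the times $k\ge l$ at which $D_k$ holds and $S_k\le H(k)+r$. We claim that
\begin{equation}\label{eq:count}
\Exp N_r\le Cr^2\Prob(\tau_g>l),\qquad r\ge1.
\end{equation}
Choose $j_0$ such that $\Prob(S_j\le-2\sqrt j)\ge c$ for $j\ge j_0$. Given a counted time $k$, pick an integer $k'\in[k+j_0r^2,k+3j_0r^2]$. In (U) we take it to be a contact time, which is possible by~\eqref{eq:contact}. With conditional probability at least $c$ we have $S_{k'}\le H(k')$, and then no time from $k'$ on is counted. This proves~\eqref{eq:count}.

Now split the terms with $S_k-H(k)\le\sqrt l$ according to the least dyadic $r\ge1$ with $S_k-H(k)\le r$. By~\eqref{eq:M}, \eqref{eq:decay} and~\eqref{eq:count}, their sum is at most
\[
CM_l\sum_{r=2^i\le2\sqrt l}(r/\sqrt l)^\alpha\gamma_l(r)\le C\Delta_lM_l.
\]
Each of the at most $l$ remaining terms is bounded by $CM_k\gamma_l(\sqrt l)/l\le C\Delta_lM_l/l$.
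\end{proof}

\subsection{Steps close to the boundary}
Here we work in setting (U), and constants are again absolute. Under $\Prob_{k,x}$ the walk starts from $x$ at time $k$, and $\tau_g$ refers to times after $k$.

Let $m\le k\le n$ and $r=\rho(k)$. By~\eqref{eq:contact} we can fix a contact time $k'\in[k+r^2,k+3r^2]$. Since $\ve\le1/16$,
\begin{equation}\label{eq:flat}
|\rho(t)-r|\le r/8,\qquad|H(t)-H(k)|\le r/8,\qquad k\le t\le k'.
\end{equation}
Let $x\ge H(k)$. Apply Lemma~\ref{lem:harnack}(ii) at the point $x+r$, and then Lemma~\ref{lem:harnack}(i) with $\bar f=H-\delta\rho$. This gives
\begin{equation}\label{eq:harn2}
v(t,y)\le C\delta^{-3/2}(1+|y-x|/r)^{3/2}v(k,x),\qquad k\le t\le k'.
\end{equation}
The same bound holds for $u_{f_2}$ without the factor $\delta^{-3/2}$.

\begin{lemma}\label{lem:near}
The absolute constant $A$ can be chosen so that the following holds whenever $K$ exceeds an absolute constant. For all large $m$, all $k\in[m,n]$ and all $x\in[H(k),H(k)+r]$,
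\[
\Exp_{k,x}[v(k',S_{k'});\tau_g>k']\le v(k,x).
\]
\end{lemma}

\begin{proof}
We first prove a strict inequality for $Y$, started at time $k$ from $x\in[H(k),H(k)+2r]$. Let $\Omega=\{Y(j)>g_j\text{ for }k<j\le k'\}$ and $\Omega_i=\{Y>f_i\text{ on }[k,k']\}$. Put $Z_i=u_{f_i}(k',Y(k'))$, so that $\Exp[Z_i;\Omega_i]=u_{f_i}(k,x)$.

\emph{The factor $u_{f_2}$.} By~\eqref{eq:flat}, $f_2\le H(k)-3r/4$ on $[k,k']$. With probability at least $c$, the process $Y$ stays above $H(k)-r/2$ and ends in $[H(k)-r/4,H(k)-r/8]$. This event is contained in $\Omega_2\setminus\Omega$, because $g_{k'}=H(k')$. Lemma~\ref{lem:harnack}(i) at time $k'$, with $\bar f=f_2$, shows that $u_{f_2}(k,x)\le\Exp Z_2\le Cu_{f_2}(k',H(k)-r/4)$. Hence
\[
\Exp[Z_2;\Omega_2\setminus\Omega]\ge2c_0\,u_{f_2}(k,x)
\]
for some $c_0\in(0,1)$ that does not depend on $A$.

Every $t\in[k,k']$ is within distance $2r^2/A^2$ of $k$ or of a contact time in $(k,k']$. On $\Omega$ we have $Y\ge H(k)-r/8$ at these times. So on $\Omega\setminus\Omega_2$ the process moves by at least $5r/8$ within time $2r^2/A^2$. By scaling, the probability of this tends to zero as $A\to\infty$, uniformly in $r$. By~\eqref{eq:harn2} and the Cauchy--Schwarz inequality, we can fix $A$ so that $\Exp[Z_2;\Omega\setminus\Omega_2]\le c_0u_{f_2}(k,x)$. Then
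\begin{equation}\label{eq:gain}
\Exp[Z_2;\Omega]\le(1-c_0)\,u_{f_2}(k,x).
\end{equation}

\emph{The factor $u_{f_1}$.} Let $\Gamma$ be the event that
\[
|Y(t)-Y(s)|\le(K-1)\sqrt{|t-s|}+\delta r/2\qquad\text{for all }s,t\in[k,k'].
\]
Take a grid of mesh $(\delta r/K)^2$. The event $\Gamma$ occurs if $Y$ oscillates by at most $\delta r/4$ on each cell and $|Y(t)-Y(s)|\le(K-1)\sqrt{|t-s|}$ for all grid points. A union bound gives $\Prob(\Gamma^c)\le C(K/\delta)^4e^{-cK^2}$.

We claim that $\Omega\cap\Gamma\subset\Omega_1$. Let $t\in[k,k']$. On $\Omega\cap\Gamma$, the inequality
\[
g_j-K\sqrt{|t-j|}\le Y(t)+\delta r/2
\]
is immediate for $k<j\le k'$. For $j\le k$ it follows from $g_j\le H(k)+\ve\sqrt{k-j}$ and $H(k)\le Y(k)$. For $j>k'$ it follows in the same way from $H(k')<Y(k')$. Thus $Y(t)\ge G_K(t)-\delta r/2>f_1(t)$, which proves the claim.

We now use H\"older's inequality on $\Omega\cap\Gamma$, together with~\eqref{eq:gain}. On $\Gamma^c$ we use~\eqref{eq:harn2}. Since $\delta=K^{-7}$, for large $K$ we obtain
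\begin{equation}\label{eq:strict}
\Exp[v(k',Y(k'));\Omega]\le\Big((1-c_0)^\delta+C\delta^{-3/2}\Prob(\Gamma^c)^{1/2}\Big)v(k,x)\le\Big(1-\frac{c_0\delta}2\Big)v(k,x).
\end{equation}

\emph{The walk.} As $m\to\infty$ we have $r\to\infty$ and $B'\to1$. By Donsker's theorem there are $\zeta=o(1)$ and a coupling with the following property. If $S_k=x$ and $Y(k)=x+\zeta r$, then $S_j\le Y(j)$ for all $k\le j\le k'$, outside an event of probability $\zeta$. Since $\Exp(S_{k'}-S_k)^2\le3r^2$, \eqref{eq:harn2} and H\"older's inequality show that this event contributes at most $C\delta^{-3/2}\zeta^{1/4}v(k,x)$. By Lemma~\ref{lem:harnack}(i), $v(k,x+\zeta r)\le(1+\zeta/\delta)^{3/2}v(k,x)$. The lemma now follows from~\eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
We verify~\eqref{eq:goal}. In (L), $v(k,x)=0$ for $x\le H(k)$. With $D_k$ as in Lemma~\ref{lem:sum}, Lemma~\ref{lem:step} therefore gives
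\[
\Exp[v(k+1,S_{k+1});D_{k+1}]\ge\Exp[v(k,S_k);D_k]-C_K\Exp[\err(k,S_k);D_k].
\]
Here and in the rest of this proof, $C_K$ may also depend on the law of $X$. We have $\Exp[v(l,S_l);D_l]=M_l$ and $D_k\subset\{\tau_g>k\}$. By Lemma~\ref{lem:sum}, $M_{\min(2l,n)}\ge(1-C_K\Delta_l)M_l$. Iterating and using~\eqref{eq:Delta} gives the first half of~\eqref{eq:goal}.

In (U), fix $l\in[m,n]$. Let $y_l$ be the geometric mean of $\sqrt l$ and $\sup_{t\le l}(|H(t)|+\rho(t))$, and put $\Psi(y)=v(l,y)\mathbf 1\{y>y_l\}$. We claim that for $m\le k\le l$ and all $x$,
\begin{equation}\label{eq:induction}
\Exp_{k,x}[\Psi(S_l);\tau_g>l]\le\bar v(k,x)+C_K\sum_{j=k}^{l-1}\Exp_{k,x}\big[\err(j,S_j);\tau_g>j,\ S_j>H(j)+\rho(j)\big].
\end{equation}
This is clear for $k=l$, and we proceed by backward induction, distinguishing three cases.

If $x>H(k)+\rho(k)$, we use the claim at time $k+1$ and Lemma~\ref{lem:step}.

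If $x\le H(k)+\rho(k)$ and $k'\le l$, we use the claim at time $k'$. On $\{\tau_g>k'\}$ we have $\bar v(k',S_{k'})=v(k',S_{k'})$. By monotonicity in the starting point and Lemma~\ref{lem:near}, the expectation of this term is at most $\bar v(k,x)$.

If $x\le H(k)+\rho(k)$ and $k'>l$, we may again raise $x$ to $\max(x,H(k))$. The increment $\xi=S_l-S_k$ satisfies $\Exp\xi^2\le3r^2$, and $y_l/r\to\infty$. By~\eqref{eq:harn2}, the left side of~\eqref{eq:induction} is at most
\[
C_K\,\bar v(k,x)\,\Exp\big[(1+|\xi|/r)^{3/2};|\xi|>y_l/2\big]=o(1)\,\bar v(k,x).
\]
This proves~\eqref{eq:induction}.

Take $k=m$ and integrate over the law of $S_m$ on $\{\tau_g>m\}$. We have $y_l=o(\sqrt l)$ and $H(m)=o(\sqrt m)$. By~\eqref{eq:rayleigh} and~\eqref{eq:M}, the cutoff in $\Psi$ and the passage from $v$ to $\bar v$ cause relative errors $o(1)$. Lemma~\ref{lem:sum} now gives
\[
(1-o(1))M_l\le(1+o(1))M_m+C_K\sum_{i:\,2^im<l}\Delta_{2^im}M_{2^im}.
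\]
Take the maximum over $l\in[m,n]$ and use~\eqref{eq:Delta}. This yields the second half of~\eqref{eq:goal}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sum}, \ref{thm:two} and~\ref{thm:one}}
By Lemma~\ref{lem:env}(i), the horizon $4n$ may be replaced by $n$ in $\cI$ and $\cJ$. Propositions~\ref{prop:BM} and~\ref{prop:transfer} then give
\begin{equation}\label{eq:lower}
\log\frac{L_g(n)}{L_g(m)}\ge-\cI(H)-C\cJ(H)-o(1)\qquad\text{whenever }H\in\cH(\ve)\text{ and }H(j)\ge g_j\text{ for all }j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
In setting (U) we have $f_1\in\cH(2K)$, $f_2\in\cH(2\ve)$ and $f_2\ge G_K-\rho$. Also $\cJ(f_1)\ge\frac12\cJ(G_K)-\delta^2\cJ(\rho)$. By Proposition~\ref{prop:BM},
\begin{align*}
\Lambda(f_1)&\le-\cI(G_K)-(c/K)\cJ(G_K)+C\delta\big(\cI(\rho)+\cJ(\rho)\big)+o(1),\\
\Lambda(f_2)&\le-\cI(G_K)+\cI(\rho)+o(1).
\end{align*}
Insert these bounds into Proposition~\ref{prop:transfer}. By~\eqref{eq:rho}, the terms involving $\rho$ add up to at most $C\delta K^5\cJ(G_K)+o(1)=CK^{-2}\cJ(G_K)+o(1)$. For $K\ge K_0$ they are absorbed by the negative term. For the lower bound, use~\eqref{eq:lower} with $H=G_\ve$, and then~\eqref{eq:kappa}. We obtain
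\begin{equation}\label{eq:local}
-C_K\cJ_{m,n}(G_K)-o(1)\le\log\frac{L_g(n)}{L_g(m)}+\cI_{m,n}(G_K)\le-c_K\cJ_{m,n}(G_K)+o(1),
\end{equation}
with $c_K,C_K$ depending on $K$ only. Fixing a large $m$ and applying Lemma~\ref{lem:env}(iii) gives~\eqref{eq:sumrule}. If $J_\infty<\infty$, then $\cJ_{m,n}(G_K)=o(1)$. By~\eqref{eq:local} and Lemma~\ref{lem:env}(iii), $\log L_g(n)+I_n$ is then a Cauchy sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The sequence $\sigma_k$ is positive and increases to one. By Abel's test, the first series in~\eqref{eq:two} converges if and only if $I_n$ does. By~\eqref{eq:kappa} and Lemma~\ref{lem:env}(iii), the joint convergence of the two series does not depend on $K$. The envelope of $\theta g$ is $\theta G_{K/\theta}$, so this condition passes from $g$ to $\theta g$. Sufficiency now follows from Theorem~\ref{thm:sum}.

For the necessity, take $K=K_0$ and $\theta\le\ve/K$. Apply~\eqref{eq:lower} to $\theta g$ with $H=\theta G_K$, and apply~\eqref{eq:local} to $g$. The linear terms cancel, and
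\[
\log L_{\theta g}(n)-\theta\log L_g(n)\ge\theta(c_K-C\theta)\,\cJ_{1,n}(G_K)-O(1).
\]
Let $\theta\le\theta_0:=\min(\ve/K,c_K/(2C))$. If the power law holds for $g$ and for $\theta g$, then the left side is bounded, so $J_\infty<\infty$. By Theorem~\ref{thm:sum}, $\log L_g(n)+I_n$ converges, and hence so does $I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If both parts are summable, Lemma~\ref{lem:env}(i) applied to $G_K^+$ and $G_K^-$ gives $J_\infty<\infty$. The power law then follows from Theorem~\ref{thm:sum}. If only the positive part diverges, then $I_n\to\infty$, and $L_g(n)\to0$ by~\eqref{eq:sumrule}.

Suppose that only the negative part diverges. Let $H_0$ be the envelope $(G_K^+)^{\ve/2}$. By Lemma~\ref{lem:env}, $\cI_{1,\infty}(H_0)$ and $\cJ_{1,\infty}(H_0)$ are finite. For $0<\theta\le\ve/(2K)$, the function $H=H_0-\theta G_K^-$ lies in $\cH(\ve)$ and dominates $G_K$. By~\eqref{eq:lower} and Lemma~\ref{lem:env}(i),
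\[
\log L_g(n)\ge\theta(1-CK\theta)\,\cI_{1,n}(G_K^-)-O(1).
\]
For small $\theta$ the right side tends to infinity.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:env} and~\ref{lem:harnack}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
(i) We use the identity $\int_{\mathbb R}\min(a^2,K^2|y|)|y|^{-3/2}dy=8Ka$. With $a=2\sup_{t\le8m}|f(t)|=o(\sqrt m)$ it shows that $\cJ_{m,4m}(f)\to0$. Clearly also $\cI_{m,4m}(|f|)\to0$. This gives the first claim. If $f\ge0$, then $(f(t)-f(s))^+\le\min(f(t),K\sqrt{|t-s|})$. The identity, the symmetry in $s$ and $t$, and the bound $f(t)^2\le Kf(t)\sqrt t$ for large $t$ give the second claim.

(ii) For each $\eta\in(0,\kappa)$ we have $|f(s)|\le\eta\sqrt t+\eta\sqrt{|t-s|}+O(1)$. Hence $f^\kappa\in\cH(\kappa)$, and the supremum defining $f^\kappa(t)$ is attained at a point $s$ with $r(t):=|t-s|=o(t)$. Suppose that $f^\kappa(t)>f(t)$, and write $r=r(t)>0$. Then
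\[
f(s)-f(t)\ge\kappa\sqrt r,\qquad f^\kappa(t)-f(t)\le K\sqrt r.
\]
If $s'$ and $t'$ are within distance $(\kappa/4K)^2r$ of $s$ and $t$ respectively, then $f(s')-f(t')\ge\kappa\sqrt r/2$. So the interval $T(t)=[t-2r,t+2r]$ satisfies
\begin{equation}\label{eq:box}
\iint_{T(t)\times T(t)}\frac{(f(s')-f(t'))^2}{|s'-t'|^{3/2}}\,ds'dt'\ge c\kappa^6K^{-4}r^{3/2}.
\end{equation}
Consider all such $t\in[m,n]$. By Vitali's covering lemma there are disjoint intervals $T(t_i)$ such that each $T(t)$ meets some $T(t_i)$ with $r(t_i)\ge r(t)/2$. Then $|t-t_i|\le6r(t_i)$, and therefore
\[
\cI(f^\kappa-f)\le CK\sum_ir(t_i)^{3/2}t_i^{-3/2}\le CK^5\kappa^{-6}\cJ_{m/2,2n}(f),
\]
where the last step uses~\eqref{eq:box}. Now apply (i).

(iii) The contribution of $(k-1,k]$ to $\sqrt{2\pi}\,\cI(f)$ is $f(k)\sigma_k^2B(k)^{-3/2}+O(k^{-3/2})$. Since $f(k)=O(\sqrt k)$, the main term differs from $f(k)\sigma_k^{-1}k^{-3/2}$ by $O((\sigma_k^2-B(k)/k)/k)$. These errors are summable, because $B(k)/k$ is increasing and bounded, and
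\[
\sigma_k^2-\frac{B(k)}k=(k-1)\Big(\frac{B(k)}k-\frac{B(k-1)}{k-1}\Big).
\]

For the energy, pairs with $|t-s|\le2$ contribute $O(1)$. For the other pairs, rounding to integers changes the increments of $f$ by $O(1)$, and $\sum_{j<k}k^{-3/2}(k-j)^{-3/2}<\infty$. The pairs with $j\le k/4$ contribute at most $C\Sigma_n$ to $J_n$, where $\Sigma_n=\sum_{k\le n}f(k)^2/k^2$. The same bound holds for any pairs whose ratio is bounded away from one. So $\cJ_{1,n}(f)$ and $J_n+\Sigma_n$ are comparable up to $O(1)$, and it remains to prove that $\Sigma_n\le CJ_n+O(1)$.

Let $a_k$ be the average of $f(1),\dots,f(k-1)$. By Jensen's inequality, $\sum_{2\le k\le n}(f(k)-a_k)^2/k^2\le2J_n$. Moreover $a_{k+1}-a_k=(f(k)-a_k)/k$. Hardy's inequality thus gives $\sum_{2\le k\le n}(a_k-a_2)^2/k^2\le8J_n$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
(i) We may assume that $y>x$. We use path switching, as in~\cite{KM}. Let $D^+\subset D$ be the events that a path stays above a higher and a lower boundary, respectively, on some time interval starting at $t$. Take independent copies of $Y$ started from $x$ and from $y$, and exchange them after their first meeting. This preserves the joint law. If the first path was in $D^+$ and the second in $D$, then afterwards the first is in $D$ and the second in $D^+$. Hence
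\[
\Prob_y(D)\,\Prob_x(D^+)\le\Prob_x(D)\,\Prob_y(D^+).
\]
Let $D=\{Y>f\text{ on }[t,4n]\}$. Let $D^+$ be the event that $Y(s)>x-r+3\ve\sqrt{B(s)-B(t)}$ on $[t,T]$, where $T\ge4n$. This boundary dominates $\bar f$. By~\eqref{eq:uch} and scaling, $\Prob_y(D^+)/\Prob_x(D^+)\to(1+(y-x)/r)^{p(3\ve)}$ as $T\to\infty$. Since $p(3\ve)\le3/2$, the claim follows.

(ii) Start $Y$ from $x$ at time $t$. With probability at least $c$, it stays above $x-r+2\ve\sqrt{s-t}\ge\bar f(s)$ for $s\in[t,t']$ and ends above $x'=x+2\ve\sqrt{t'-t}$. Hence $u_f(t,x)\ge cu_f(t',x')$. Since $x'-\bar f(t')\ge r$, we can apply (i) at $(t',x')$.

(iii) In the time $B(s)$, the function $u_f$ solves the backward heat equation on $[t,t+r^2]\times[x-r/2,x+r/2]$. By (ii) it is at most $Cu_f(t,x)$ there. Interior derivative estimates give $|\partial_y^iu_f(t,y)|\le Cr^{-i}u_f(t,x)$ for $|y-x|\le r/4$. For such $y$, (i) gives $u_f(t,x)\le Cu_f(t,y)$.
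\end{proof}

\section{Identities for Hermite polynomials}\label{app:hermite}
\begin{lemma}\label{lem:hermite}
We have $\langle\varphi_0',\varphi_0\rangle=\sqrt{2/\pi}$ and, for $k\ge1$,
\[
d_k=-\langle\varphi_0',\varphi_k\rangle\langle\varphi_k',\varphi_0\rangle=\frac2\pi\,\frac{(2k+1)!!}{(2k)!!\,(4k^2-1)}\asymp k^{-3/2}.
\]
\end{lemma}

\begin{proof}
We have $\varphi_k=\mathrm{He}_{2k+1}/((2k+1)!\sqrt{\pi/2})^{1/2}$. In particular, $\varphi_0=ax$ with $a^2=\sqrt{2/\pi}$, which gives the first claim. Also $\varphi_k'(0)^2=a^2(2k+1)!!/(2k)!!$. If $\psi$ is a polynomial with $-\cL\psi=\eta\psi$, then Green's formula gives
\[
(k+\tfrac12-\eta)\langle\varphi_k,\psi\rangle=\tfrac12\varphi_k'(0)\psi(0).
\]
Taking $\psi=1$, $\eta=0$ and $\psi=x^2-1$, $\eta=1$, we find
\[
\langle\varphi_0',\varphi_k\rangle=\frac{a\varphi_k'(0)}{2k+1},\qquad\langle\varphi_k',\varphi_0\rangle=a\langle\varphi_k,x^2-1\rangle=-\frac{a\varphi_k'(0)}{2k-1}.
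\]
Finally, $(2k+1)!!/(2k)!!\asymp\sqrt k$ by Stirling's formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} P.~D.~S. Andrade and C.~Torres-Latorre. Boundary estimates for parabolic non-divergence equations in $C^1$ domains. arXiv:2604.04819, 2026.
\bibitem{Burdzy} K.~Burdzy. Brownian excursions and minimal thinness III. Applications to the angular derivative problem. \emph{Math. Z.}, 192:89--107, 1986.
\bibitem{DHSW} D.~Denisov, G.~Hinrichs, A.~Sakhanenko and V.~Wachtel. Crossing an asymptotically square-root boundary by the Brownian motion. \emph{Proc. Steklov Inst. Math.}, 316:105--120, 2022.
\bibitem{DSTW} D.~Denisov, A.~Sakhanenko, S.~Terveer and V.~Wachtel. Random walks with square-root boundaries: the case of exact boundaries $g(t)=c\sqrt{t+b}-a$. arXiv:2501.04554, 2025.
\bibitem{DSW18} D.~Denisov, A.~Sakhanenko and V.~Wachtel. First-passage times for random walks with nonidentically distributed increments. \emph{Ann. Probab.}, 46:3313--3350, 2018.
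\bibitem{DSW19} D.~Denisov, A.~Sakhanenko and V.~Wachtel. First-passage times over moving boundaries for asymptotically stable walks. \emph{Theory Probab. Appl.}, 63:613--633, 2019.
\bibitem{DW26} D.~Denisov and V.~Wachtel. Fluctuations of discrete-time random walks. arXiv:2602.18081, 2026.
\bibitem{Feller} W.~Feller. The law of the iterated logarithm for identically distributed random variables. \emph{Ann. of Math.}, 47:631--638, 1946.
\bibitem{Gartner} J.~G\"artner. Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities. \emph{Math. Nachr.}, 105:317--351, 1982.
\bibitem{GN} P.~E. Greenwood and A.~A. Novikov. One-sided boundary crossing for processes with independent increments. \emph{Theory Probab. Appl.}, 31:221--232, 1987.
\bibitem{HL} S.~Hofmann and J.~L. Lewis. $L^2$ solvability and representation by caloric layer potentials in time-varying domains. \emph{Ann. of Math.}, 144:349--420, 1996.
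\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, 9:1141--1164, 1959.
\bibitem{Novikov} A.~A. Novikov. On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary. \emph{Math. USSR-Sb.}, 38:495--505, 1981.
\bibitem{Prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.
\bibitem{SBZ} F.~Sloothaak, S.~C. Borst and B.~Zwart. Robustness of power-law behavior in cascading line failure models. \emph{Stoch. Models}, 34:45--72, 2018.
\bibitem{SWZ} F.~Sloothaak, V.~Wachtel and B.~Zwart. First-passage time asymptotics over moving boundaries for random walk bridges. \emph{J. Appl. Probab.}, 55:627--651, 2018. arXiv:1708.02408.
\bibitem{Uchiyama} K.~Uchiyama. Brownian first exit from and sojourn over one sided moving boundary and application. \emph{Z. Wahrsch. Verw. Gebiete}, 54:75--116, 1980.
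\bibitem{WD} V.~Wachtel and D.~Denisov. An exact asymptotics for the moment of crossing a curved boundary by an asymptotically stable random walk. \emph{Theory Probab. Appl.}, 60:481--500, 2016.
\end{thebibliography}

\end{document}
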